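# Sharp temporal and digital limits in continuous variable measurements of heralded non-Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Gaussian states heralded from continuous wave light arrive at random times and are reconstructed from a filtered, digitized homodyne current. Recent studies show how the bandwidth and sampling rate of a given detection chain degrade this reconstruction. Here we determine the best that any free-running chain can do. We bound the detection efficiency for arbitrary analog filters, sampling times, nonlinear quantizers, digital processing and selection of heralding times. The bound holds for every acquisition length, and it is approached by chains that act exactly as a beam splitter on every state. For a heralding cavity of linewidth $\Gamma$ and a noiseless detector, an ideal Schrödinger kitten can retain its Wigner negativity in a fraction $p$ of the events if and only if the sampling rate exceeds $p\Gamma$. The corresponding threshold for the bit rate is $1.60\,p\Gamma$. For a second-order Butterworth detector of cutoff $f_c\gg\Gamma$, negativity is lost at a sampling rate of $1.06f_c$, well below the Nyquist value $2f_c$.

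## Introduction

In continuous variable (CV) quantum optics, non-Gaussian (NG) states are usually heralded by a photon count and characterized with a homodyne detector (HD). With continuous wave light, the state occupies a temporal mode whose position is random and whose duration is set by the linewidth $\Gamma$ of the heralding filter. A wider filter gives more events but calls for faster electronics. It is therefore useful to know the least resources with which Wigner negativity can be observed.

Petitjean *et al.* [1] studied this question by digitally degrading measured Schrödinger kitten data. They found that negativity tolerates an HD cutoff $f_c$ of a few $\Gamma$, but is quickly lost when the sampling rate $f_s$ violates the Nyquist condition $2f_c\le f_s$. They did not derive general criteria.

Other works model a given detector. Electronic noise is equivalent to loss [2], and a finite response can in principle be deconvolved [3]. Mode mismatch and jitter are treated in Ref. [4], and optimal weights for pulsed detection in Ref. [5]. Closest to our subject, Pousset *et al.* [6] describe analog-to-digital conversion in the quantum regime and study detection as a function of electronic bandwidth and sampling rate. We could consult only excerpts of that work, and we claim no priority for the description of a fixed linear chain in Sec. II A.

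The scope of this work is the optimum over all chains, which to our knowledge has not been determined. Suppose a digitizer takes $f_s$ samples and delivers $R$ bits per second without knowing the heralding time, and that a fraction $p$ of the heralding times is accepted. We prove that the mean efficiency obeys

$$\bar\eta\le\eta^*(f_s/p,\;R/p),\tag{1}$$

with $\eta^*$ given in Eq. (9), and that this bound cannot be lowered. This replaces the empirical conditions of Ref. [1] by a necessary and sufficient one.

The function $\eta^*$ comes from classical information theory. It is the reverse water-filling expression found by Kipnis *et al.* [7,8] for the long-time mean-square reconstruction of a sampled and compressed Gaussian signal. Our contribution is to show that it governs quantum detection efficiency, that it holds for finite records and arbitrary sets of accepted times, and that it is reached without distorting the quadrature statistics of NG states. The proof borrows the Berezin–Li–Yau argument [9], the idea of bounding Fisher information by mutual information [10], and exact channel simulation [11].

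## I. Heralded acquisition of CV data

### A. Mode and state definition

A click at time $\tau$ prepares a state $\rho$ in the real normalized mode $u_\tau(t)=u(t-\tau)$. For a broadband source and a cavity filter of full linewidth $\Gamma$ (in Hz), $u(t)=\sqrt{2\pi\Gamma}\,e^{\pi\Gamma t}$ for $t<0$ and vanishes afterwards. Its spectrum is

$$|\tilde u(f)|^2=\frac{2}{\pi\Gamma}\,\frac1{1+(2f/\Gamma)^2}.\tag{2}$$

Without a click, all modes of a real orthonormal basis are independently in the same centered Gaussian state $\rho_0$, which we call the *background*. It is vacuum for heralded photons, and broadband, possibly lossy, squeezed vacuum in Ref. [1]. A click leaves the modes orthogonal to $u_\tau$ in this state. Clicks are rare and uniformly distributed, and we treat them one at a time.

The local oscillator phase is known and fixed during a run. We write $X$ for the measured quadrature of $u_\tau$, scaled to have unit variance in $\rho_0$. Wigner functions are normalized so that $|W|\le1/\pi$.

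Let $\mathcal B_\eta(\rho)$ be the state obtained by mixing $\rho$ with $\rho_0$ on a beam splitter of transmission $\eta$. Its quadrature is

$$Y=\sqrt\eta\,X+\sqrt{1-\eta}\,X',\tag{3}$$

with $X'$ an independent standard normal variable. For a vacuum background this is ordinary loss. We recall two standard properties.

First, $\mathcal B_\eta(\rho)$ has a nonnegative Wigner function for every $\rho$ when $\eta\le1/2$. At $\eta=1/2$, each value of that function is proportional to an overlap of two Wigner functions, hence to the trace of a product of two states. For smaller $\eta$, one has $\mathcal B_\eta=\mathcal B_{2\eta}\circ\mathcal B_{1/2}$, and $\mathcal B_{2\eta}$ only rescales and convolves with a Gaussian.

Second, consider a kitten $\rho=\xi\,\hat a\rho_0\hat a^\dagger/\bar n+(1-\xi)\rho_0$, where $\bar n$ is the mean photon number of $\rho_0$ and $\xi$ accounts for false clicks [12]. Then

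$$\mathcal B_\eta(\rho)=\eta\rho+(1-\eta)\rho_0.\tag{4}$$

Indeed, the beam splitter preserves $\rho_0\otimes\rho_0$ and turns $\hat a$ into $\sqrt\eta\,\hat a_1+\sqrt{1-\eta}\,\hat a_2$. The cross terms vanish on tracing out mode 2, because $\mathrm{Tr}(\hat a\rho_0)=0$.

Photon subtraction acts on the Wigner function $W_0(x,y)$ of $\rho_0$ as $\frac12[(x+\frac12\partial_x)^2+(y+\frac12\partial_y)^2]$. The Wigner function of Eq. (4) is thus $W_0$ times the sum of a constant and a nonnegative quadratic form. If $W_\rho(0)<0$, it takes negative values exactly when

$$\eta>\eta_c=\frac{W_0(0)}{W_0(0)-W_\rho(0)}.\tag{5}$$

For an *ideal* kitten ($\rho_0$ pure, $\xi=1$), parity gives $\eta_c=1/2$. Equations (4) and (5) also hold for a lossy single photon on a vacuum background.

### B. Homodyne detection

The HD has impulse response $h$ and transfer function $H$. It adds stationary Gaussian noise of spectrum $N(f)$, in units where the background has unit spectral density. For a squeezed background $N$ depends on the phase. We then take its largest value, since noise can be added at the other phases.

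Dividing the output spectrum by $\sqrt{|H|^2+N}$ loses nothing and gives a current $Z(t)$ that is unit white noise on the background. We write $Z[g]=\int gZ\,dt$, and $(\cdot,\cdot)$ for the $L^2$ inner product. In this current the heralded mode appears as $w_\tau(t)=w(t-\tau)$, where

$$\tilde w=\frac{H\tilde u}{\sqrt{|H|^2+N}},\qquad S(f)=|\tilde w(f)|^2.\tag{6}$$

Thus $Z[g]$ equals $(g,w_\tau)X$ plus Gaussian noise independent of $X$. We assume that $S$ is bounded and nonincreasing in $|f|$, as it is in all the examples below.

### C. Digital sampling and quantization

Over a run of duration $T$, a *free-running chain* has three stages.

1. The **sampler** takes $n\le f_sT$ numbers $Z[g_1],\dots,Z[g_n]$, with arbitrary fixed $g_k\in L^2$. This covers filter banks, mixers, and uniform, irregular or burst sampling.
2. The **encoder** turns the samples into a message $M$ by any rule, possibly nonlinear or noisy. It may use a random seed $\Omega$, such as a dither, independent of the current. On the background, the entropy $\mathsf H(M|\Omega)$ is at most $RT$ bits. A converter with $b_0$ bits per sample satisfies this with $R=b_0f_s$.
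3. The **decoder** computes a tomographic point $Y$ from $M$, $\Omega$ and $\tau$ by any rule. It keeps the event if $\tau$ lies in a fixed measurable set $A\subset[0,T]$ of length $|A|=pT$.

Either constraint may be removed. For $R=\infty$, the samples are stored exactly. For $f_s=\infty$, the encoder acts on the whole analog current, which covers nonlinear and adaptive front ends.

Only the decoder knows $\tau$. This describes an oscilloscope whose trigger selects data from a running converter, as in Ref. [1]. If the click itself commands the sampler, a matched analog filter needs only one sample per event [13]. That is a different resource model.

## II. Exploitation of the digitized record

### A. Detection mode of a fixed linear chain

Take finitely many unquantized samples $v_k$ of the HD output at times $t_k$. Let $C$ be their background covariance matrix, assumed invertible, and let $c_k=(h*u)(t_k-\tau)$. Then $v$ equals $cX$ plus independent Gaussian noise of covariance $C-cc^{\mathsf T}$. Consequently

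$$Y=\frac{c^{\mathsf T}C^{-1}v}{\sqrt\eta},\qquad\eta=c^{\mathsf T}C^{-1}c,\tag{7}$$

has exactly the form (3).

The remainder $v-cY/\sqrt\eta$ does not contain $X$. It is jointly Gaussian with the noise in $Y$ and uncorrelated with it. It is therefore independent of $Y$, with a law that does not depend on $\rho$. Hence $Y$ carries all the information in the record. The weights of Ref. [1] follow a reconstructed profile close to $h*u$, so they correspond to $c$ rather than $C^{-1}c$.

For a long uniform record, define $D(f)=\sum_k(|H|^2+N)(f+kf_s)$, assumed bounded above and away from zero. Fourier series diagonalize $C$ and give

$$\eta(\tau)=\int_{-f_s/2}^{f_s/2}\frac{\big|\sum_k(H\tilde u)(f+kf_s)\,e^{-2\pi ikf_s\tau}\big|^2}{D(f)}\,df.$$

Averaging over $\tau$ removes the cross terms and leaves a familiar expression of sampling theory [7]:

$$\bar\eta=\int_{-\infty}^{\infty}|\tilde u(f)|^2\,\frac{|H(f)|^2}{D(f)}\,df.\tag{8}$$

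### B. Efficiency and tomography for a general chain

A nonlinear chain can be calibrated with displaced states. Displace the background in the mode $u_\tau$ so that $X\sim\mathcal N(\alpha,1)$, and define

$$\eta(\tau)=\frac{\big(\partial_\alpha\langle Y\rangle_\alpha\big|_{\alpha=0}\big)^2}{\mathrm{Var}_0\,Y},\qquad\bar\eta=\frac1{|A|}\int_A\eta(\tau)\,d\tau.$$

This is the signal-to-noise ratio relative to an ideal HD. It agrees with Eq. (3) whenever that equation applies.

Arbitrary processing can produce any histogram, so a statement about negativity needs a calibration requirement. We call a chain *faithful* if it reports each displaced background as a displaced background. Explicitly, $Y\sim\mathcal N(m(\alpha),1)$ for all real $\alpha$, for some function $m$ with $m(0)=0$, and $\eta(\tau)$ is the same at all phases.

**Lemma.** *Up to the sign of $Y$, a faithful chain measures the quadratures of $\mathcal B_{\eta(\tau)}(\rho)$ for every state $\rho$.*

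*Proof.* The likelihood ratios of $X$ and $Y$ are related by

$$\big\langle e^{\alpha X-\alpha^2/2}\,\big|\,Y\big\rangle_0=e^{m(\alpha)Y-m(\alpha)^2/2}.$$

The function $m(\alpha)=\langle Ye^{\alpha X-\alpha^2/2}\rangle_0$ is entire. Both sides are therefore entire $L^2$-valued functions, and the identity extends to complex $\alpha$.

Conditional expectation contracts the $L^2$ norm, so $e^{|m(\alpha)|^2}\le e^{|\alpha|^2}$. By Liouville's theorem, $m(\alpha)=\pm\sqrt\eta\,\alpha$.

The conditional law of $\pm Y$ given $X$ and the one defined by Eq. (3) thus agree after averaging over every $\mathcal N(\alpha,1)$. Gaussian convolution is injective on bounded functions, so they agree for almost every value of $X$. This suffices, because every state has a quadrature density. ∎

By Eq. (4), pooling the accepted events of a faithful chain turns a kitten into $\mathcal B_{\bar\eta}(\rho)$. Its Wigner function is negative somewhere exactly when $\bar\eta>\eta_c$.

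## III. Methods: optimization over all acquisition chains

For $s,r\in(0,\infty]$, define

$$\eta^*(s,r)=\int_{|f|\le s/2}(S-\mu)_+\,df,\qquad r=\frac12\int_{|f|\le s/2}\Big(\log_2\frac S\mu\Big)_+df.\tag{9}$$

Here $(x)_+=\max(x,0)$. The second equation fixes the level $\mu$, with $\mu=0$ when $r=\infty$.

**Theorem.** *Let $0<p\le1$, $s=f_s/p$ and $r=R/p$.*

*(i) Every free-running chain, faithful or not, satisfies $\bar\eta\le\eta^*(s,r)$, for every $T$ and every $A$ of length $pT$.*

*(ii) For each $\varepsilon>0$ there is a time $t_\varepsilon$ with the following property. For all large $T$, some faithful chain with rates at most $f_s$ and $R$ has $\eta(\tau)\ge\eta^*(s,r)-\varepsilon$ throughout $[t_\varepsilon,\,pT-t_\varepsilon]$.*

### A. Upper bound

**Reduction to one operator.** The displacement $\alpha$ shifts $Z$ by $\alpha w_\tau$. Its likelihood ratio is $\exp(\alpha Z[w_\tau]-\alpha^2\|w\|^2/2)$, so

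$$\partial_\alpha\langle Y\rangle_\alpha\big|_0=\mathrm{Cov}_0(Y,Z[w_\tau]).$$

Let $\hat Z[g]=\langle Z[g]\,|\,M,\Omega\rangle_0$. The quadratic form $(g,Fg)=\langle\hat Z[g]^2\rangle_0$ defines an operator $0\le F\le1$ on $L^2$. Since $Y$ depends on the current only through $(M,\Omega)$, we may replace $Z$ by $\hat Z$ in the covariance. The Cauchy–Schwarz inequality gives

$$\eta(\tau)\le(w_\tau,Fw_\tau).\tag{10}$$

The operator $F$ does not depend on $\tau$, because the chain is free-running. If $f_s=R=\infty$, Eq. (10) already gives $\eta\le\int S\,df$, as claimed. We now assume that at least one rate is finite.

**Cost in samples and bits.** If $g$ is orthogonal to all the $g_k$, then $Z[g]$ is independent of $(M,\Omega)$ and $Fg=0$. Hence $F$ has rank at most $n$.

Put $b=RT\ln2$ and $\ell(e)=-\frac12\ln(1-e)$. For any finite orthonormal family $\psi_j$, the $Z[\psi_j]$ are independent standard normal variables on the background, and are independent of $\Omega$. With mutual information $I$ in nats,

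$$b\ge I(\{Z[\psi_j]\};M,\Omega)\ge\sum_jI(Z[\psi_j];M,\Omega)\ge\sum_j\ell\big((\psi_j,F\psi_j)\big).$$

The second inequality uses independence. The third holds because the error $Z[\psi_j]-\hat Z[\psi_j]$ has variance $1-(\psi_j,F\psi_j)$, and a Gaussian maximizes entropy at fixed variance.

Since $\ell(e)\ge e/2$, the operator $F$ has finite trace when $b$ is finite. In either case it is compact. From now on, let $\psi_j$ be its eigenfunctions with nonzero eigenvalues $e_j$. There are at most $n$ of them, $\sum_j\ell(e_j)\le b$, and

$$|A|\,\bar\eta\le\sum_je_jq_j,\qquad q_j=\int_A(\psi_j,w_\tau)^2\,d\tau.\tag{11}$$

**Arbitrary sets of accepted times.** For any convex $\Phi\ge0$ with $\Phi(0)=0$, we claim that

$$\sum_j\Phi(q_j)\le|A|\int\Phi(S(f))\,df.\tag{12}$$

The map $L\chi=w*\chi$ from $L^2(A)$ to $L^2(\mathbb R)$ is Hilbert–Schmidt. Write its singular value decomposition as $L\chi_i=\sqrt{\lambda_i}\,\chi_i'$. Then

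$$q_j=\|L^\dagger\psi_j\|^2=\sum_i\lambda_i\,(\chi_i',\psi_j)^2.$$

The weights $(\chi_i',\psi_j)^2$ have row and column sums at most one. Jensen's inequality therefore gives $\sum_j\Phi(q_j)\le\sum_i\Phi(\lambda_i)$.

Next, $\lambda_i=\int S|\tilde\chi_i|^2df$ and $\int|\tilde\chi_i|^2df=1$. A second use of Jensen's inequality gives $\Phi(\lambda_i)\le\int\Phi(S)|\tilde\chi_i|^2df$. Finally, Bessel's inequality for $e^{2\pi ift}$ on $A$ reads $\sum_i|\tilde\chi_i(f)|^2\le|A|$. Summing over $i$ proves Eq. (12).

**Combining the constraints.** With $\mu$ from Eq. (9), set

$$\varphi(q)=\sup_{0\le e<1}\,[eq-2\mu\ell(e)]=(q-\mu)_+-\mu\Big(\ln\frac q\mu\Big)_+,$$

so that $\varphi(q)=q$ when $\mu=0$. This function is convex and nondecreasing. Let $\nu=\varphi(S(s/2))$, with $\nu=0$ if $s=\infty$, and take $\Phi=(\varphi-\nu)_+$. Then

$$e_jq_j\le2\mu\ell(e_j)+\nu+\Phi(q_j),$$

where terms with $\mu=0$ or $\nu=0$ are omitted, here and below.

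We sum over $j$ and use Eqs. (11) and (12), with $n\le|A|s$ and $b=|A|r\ln2$. This gives

$$\bar\eta\le2\mu r\ln2+\nu s+\int\Phi(S)\,df.$$

Since $S$ is nonincreasing in $|f|$, $\Phi(S)$ equals $\varphi(S)-\nu$ for $|f|\le s/2$ and vanishes outside this band. Therefore

$$\bar\eta\le2\mu r\ln2+\int_{|f|\le s/2}\varphi(S)\,df=\int_{|f|\le s/2}(S-\mu)_+\,df,$$

where the last step uses Eq. (9). This proves (i). ∎

### B. A faithful chain that reaches the bound

Choose a finite $s'\le s$ and a level $\mu'>\mu$. Set $e(f)=(1-\mu'/S(f))_+$ for $|f|\le s'/2$, and $e=0$ elsewhere. By monotone convergence, we can choose them so that

$$\int Se\,df\ge\eta^*(s,r)-\frac\varepsilon2,\qquad r':=\frac1{\ln2}\int\ell(e)\,df<r.$$

**Sampler.** Take the orthonormal functions

$$g_k(t)=\sqrt{s'}\;\frac{\sin\pi(s't-k)}{\pi(s't-k)},$$

and record $z_k=Z[g_k]$ for $1\le k\le n=\lfloor s'pT\rfloor$. This is ideal low-pass filtering followed by a burst of uniform samples, with $n\le f_sT$. On the background, $z$ is a standard normal vector.

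**Encoder.** Define the real symmetric Toeplitz matrix

$$K_{kl}=\frac1{s'}\int e(f)\,e^{2\pi if(k-l)/s'}\,df,$$

and let $K_n$ be its $n\times n$ section, so that $0\le K_n<1$. Consider the Gaussian channel

$$y=K_n^{1/2}z+(1-K_n)^{1/2}z',\tag{13}$$

with $z'$ an independent standard normal vector. On the background, $I(z;y)=\mathrm{Tr}\,\ell(K_n)$.

The eigenvalue of $K_n$ with unit eigenvector $\chi$ is the average of $e$ against the probability density $|\sum_k\chi_ke^{2\pi ifk/s'}|^2/s'$ on the band. These $n$ densities sum to $n/s'$. By Jensen's inequality, $I(z;y)\le(n/s')\int\ell(e)\,df$, which is at most $pTr'$ bits.

We now use the strong functional representation lemma [11]. It states that, for random variables $z,y$ on Polish spaces with finite mutual information $I$ in bits, there is a seed $\Omega$ independent of $z$ such that $y$ is a function of $(z,\Omega)$ and

$$\mathsf H(y|\Omega)\le I+\log_2(I+1)+4.$$

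Given $\Omega$, the vector $y$ takes countably many values, and we let $M$ be its label. Then $\mathsf H(M|\Omega)\le pTr'+O(\log T)\le RT$ for large $T$.

This encoder realizes Eq. (13) for almost every $z$. For any heralded state, $X$ has a density, so the law of $z$ is absolutely continuous with respect to its background law. Equation (13) therefore holds exactly for every $\rho$.

**Decoder.** Let $d_k=(g_k,w_\tau)$ for $k\in\mathbb Z$, and let $d^{(n)}$ be its restriction to the recorded indices. The vector $y$ equals $K_n^{1/2}d^{(n)}X$ plus independent Gaussian noise, and its background covariance is the identity. Equation (7) gives a faithful output with

$$\eta(\tau)=d^{(n)\mathsf T}K\,d^{(n)}.$$

If this number is zero, the decoder outputs an independent standard normal variable.

Parseval's identity gives $d^{\mathsf T}Kd=\int Se\,df$ for every $\tau$. Since $\|K\|\le1$ and $\|d\|\le1$, $\eta(\tau)$ differs from this value by at most $2\|d-d^{(n)}\|$.

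The sequence $d$ depends continuously on $\tau$ in norm, and increasing $\tau$ by $1/s'$ shifts its index by one. By compactness of one period, its tails around $k=s'\tau$ are uniformly small. The difference is thus below $\varepsilon/2$ when $\tau$ is farther than some $t_\varepsilon$, independent of $T$, from both ends of the burst. This proves (ii). ∎

## IV. Effect of $f_c$, $f_s$ and $R$

### A. Thresholds for the best chain

Combining the theorem with the lemma gives the general criterion. *For long runs, a faithful chain that accepts a fraction $p$ of the events and returns a negative kitten Wigner function exists if and only if*

$$\eta^*(f_s/p,\,R/p)>\eta_c.\tag{14}$$

For the cavity mode (2) and $N=0$, the integrals are elementary. Write $\mu=S(0)/(1+x^2)$ and $x_s=\min(x,s/\Gamma)$. Then

$$\eta^*=\frac2\pi\Big[\arctan x_s-\frac{x_s}{1+x^2}\Big],\qquad r=\frac\Gamma{\ln2}\Big[x_s-\arctan x_s+\frac{x_s}2\ln\frac{1+x^2}{1+x_s^2}\Big].\tag{15}$$

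The necessary conditions drawn from Eq. (15) remain valid with electronic noise, which can be regarded as part of the encoder.

**Limited sampling rate.** For $R=\infty$, the optimum is $\eta^*=\frac2\pi\arctan(f_s/p\Gamma)$. Criterion (14) becomes

$$f_s>p\,\Gamma\tan\frac{\pi\eta_c}2.\tag{16}$$

For an ideal kitten with all events kept, this is $f_s>\Gamma$.

No exotic hardware is needed for $p=1$. In Eq. (8), take a Butterworth filter of cutoff $f_s/2$ and let its order grow. Then $|H|^2/D$ tends almost everywhere to the indicator of $|f|<f_s/2$, and $\bar\eta\to\eta^*$ by dominated convergence.

**Limited bit rate.** For $f_s=\infty$, put $x=\tan(\beta/2)$. Criterion (14) becomes

$$R>\frac{p\,\Gamma}{\ln2}\Big(\tan\frac\beta2-\frac\beta2\Big),\qquad\beta-\sin\beta=\pi\eta_c.\tag{17}$$

For an ideal kitten, $\beta\simeq2.3099$ and the threshold is $R\simeq1.6007\,p\Gamma$ bits per second. Any sampling rate of at least $2.27\,p\Gamma$ allows it to be approached.

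These limits also constrain states other than kittens. Take for $A$ the set of times at which a faithful chain can return a negative Wigner function for some input state. On this set $\eta(\tau)>1/2$, by Sec. I A. Part (i) then bounds its relative length by

$$p\le\min\Big\{1,\ \frac{f_s}\Gamma,\ \frac R{1.60\,\Gamma}\Big\}.\tag{18}$$

This applies to Fock, cat and grid states alike. By part (ii), an ideal kitten approaches the limit set by either resource when the other is unlimited.

**Limited HD bandwidth.** For $f_s=R=\infty$, the optimum is $\int S\,df$. A nonvanishing filter applied to both signal and noise cancels from Eq. (6). The digital filter of Ref. [1] is of this kind. Within the model, the halving of negativity reported there at $f_c=31$ MHz and 5 Gsps can therefore be removed by the weights (7).

A physically slow detector differs because noise is added after the filter. Take $|H|^2=G(f)=[1+(f/f_c)^4]^{-1}$ and white noise $N=\kappa$. The Fourier transform of $|\tilde u|^2$ is $e^{-\pi\Gamma|t|}$, and that of $G$ is

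$$\frac{\pi f_c}{\sqrt2}\,e^{-\omega|t|}\big(\cos\omega t+\sin\omega|t|\big),\qquad\omega=\sqrt2\,\pi f_c.\tag{19}$$

The factor $G/(G+\kappa)$ is $1/(1+\kappa)$ times a function of the same form as $G$, with cutoff $f_c(1+1/\kappa)^{1/4}$. Parseval's identity then gives

$$\eta^*=\frac1{1+\kappa}\,\frac{1+\gamma/\sqrt2}{1+\sqrt2\,\gamma+\gamma^2},\qquad\gamma=\frac\Gamma{2f_c}\Big(\frac\kappa{1+\kappa}\Big)^{1/4}.\tag{20}$$

With noise 12 dB below the background ($\kappa\simeq0.063$), an ideal kitten stays negative down to $f_c\simeq0.275\,\Gamma$. The detector can thus be slower than the heralding cavity.

### B. Tomographic reconstruction with a Butterworth chain

We return to the chain modeled in Ref. [1], with $|H|^2=G$, uniform sampling and $p=1$. We set $N=0$, treating the native imperfections as part of $\rho$.

As $\Gamma\to0$, Eq. (8) tends to

$$\bar\eta=\Big[\sum_{k\in\mathbb Z}\frac1{1+(kf_s/f_c)^4}\Big]^{-1}.\tag{21}$$

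This depends only on $f_s/f_c$ and increases with it, which explains why the observed boundary resembles a Nyquist line. It equals $0.887$ at $f_s=2f_c$ and reaches $1/2$ only at $f_s\simeq1.064f_c$. The Nyquist condition is therefore not necessary for negativity.

The quality of the source sets the slope of this boundary. The reported $W_\rho(0)=-0.084$, together with $W_0(0)\le1/\pi$, gives $\eta_c\le0.792$. Equation (21) takes this value near $f_s=1.64f_c$, or about 250 Msps for $f_c=151$ MHz. This comparison neglects $\Gamma$, but it is consistent with Ref. [1], where negativity is present at 300 Msps and absent at 200 Msps.

The two settings at $f_s=238$ Msps in Ref. [1] can be decided without taking a limit.

For $f_c=301$ MHz, put $\zeta=\sqrt2\,\pi f_c/f_s\simeq5.619$. Poisson summation of Eq. (19) gives

$$D(f)\ge\frac\zeta2\Big(1-\frac{2\sqrt2}{e^\zeta-1}\Big).$$

Since $G\le1$, Eq. (8) yields $\bar\eta<0.36$ for any mode shape. No faithful processing of all these events can return a negative Wigner function. Information on the kitten nevertheless survives, since Eq. (4) can be inverted when $\bar\eta$ and $\rho_0$ are known.

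For $f_c=31$ MHz, restrict Eq. (8) to $|f|\le f_s/4$. There,

$$\frac{D-G}G\le\sum_{k\ne0}\frac{f_c^4+f^4}{(f+kf_s)^4}\le3.76\Big[\Big(\frac{f_c}{f_s}\Big)^4+\frac1{256}\Big],$$

because $\sum_{k\neq0}(k+x)^{-4}$ is even and convex for $|x|\le1/4$, and is below $3.76$ at $x=1/4$. Hence

$$\bar\eta\ge\frac{(2/\pi)\arctan(f_s/2\Gamma)}{1+3.76\,[(f_c/f_s)^4+1/256]}.$$

For $\Gamma=9.3$ MHz this exceeds $0.93$, which is above $\eta_c$. The slower detector recovers negativity, as observed, because it removes background noise before that noise is aliased.

Finally, for the same linewidth and reported negativity, Eq. (16) shows that an optimal chain keeps the Wigner function negative at 28 Msps. By Eq. (15), 62 Mbit/s at 57 Msps is also enough.

## V. Conclusion

We have determined the largest efficiency with which a free-running homodyne chain can measure a heralded mode, for any sampling rate, bit rate and accepted fraction of events. For kittens and single photons, this gives a necessary and sufficient condition for Wigner negativity. With an ideal cavity-heralded source and all events kept, the separate thresholds are one sample and 1.60 bits per time $1/\Gamma$. Below them, negativity survives only in a proportional fraction of the events, and burst sampling attains that fraction.

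The efficiency bound applies to all digital processing. The negativity thresholds concern the state returned by a faithful chain, before any numerical correction for its efficiency. The optimal encoder uses long blocks and a shared seed, and we do not claim that it is computationally efficient. How closely a simple low-latency converter can approach Eq. (17) remains open.

## Data availability

No experiment, simulation or data reprocessing was performed. All numerical values are evaluations of the formulas above, with parameters quoted from Ref. [1].
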